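# Long-lived charged massive scalar fields in the higher-dimensional Reissner–Nordström spacetime at and beyond force balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasinormal frequencies near the mass threshold of a charged scalar field of large mass $\mu$ are derived rigorously for the non-extremal Reissner–Nordström (RN) black hole, in every dimension $d\ge5$ and for every multipole. When electric repulsion balances gravitational attraction, the WKB approximation predicts an undamped mode at $\omega=\mu$. We prove that the spectrum has a gap there, and that it contains a mode with lifetime proportional to $\mu^{(d-2)/(d-4)}$. For $d\ge6$, long-lived modes need no tuning of the charge: when attraction dominates, there is a mode with the longer lifetime $\propto\mu^{(d-1)/(d-5)}$. For $d=5$, the lifetime diverges at finite $\mu$, at a charge slightly below the balancing one.

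## 1. Introduction

The quasinormal modes (QNMs) of a black hole are the solutions $\propto e^{-i\omega t}$ of a field equation that are ingoing at the horizon and outgoing at infinity [1]. The lifetime of a mode is $\tau=1/|\mathrm{Im}\,\omega|$.

Massive fields can have very large $\tau$. Numerical studies found that the damping can vanish at special masses, and the limiting modes are called quasi-resonances [2,3]. For the four-dimensional RN black hole, Hod obtained $\tau\to\infty$ from the WKB approximation as $M\mu/qQ\to1^-$ [4]. Here $M,Q$ are the mass and charge of the black hole and $\mu,q$ those of the field. Recent studies of long-lived modes use high-order WKB, time-domain and Seiberg–Witten computations [5].

In higher dimensions, Zhidenko observed numerically that for neutral black holes with $d\ge6$ the fundamental frequency approaches $\mu$ as the mass grows, without becoming quasi-resonant [6]. Dirac fields behave similarly [7]. Zhang, Jiang and Zhong [8] extended Hod's calculation to $d$ dimensions. They found $\omega\to\mu$ and $\tau\to\infty$ as the ratio

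$$\eta=\frac{(d-2)\,qQ}{2(d-3)\,\mu M}\tag{1}$$

decreases to $1$. Their calculation drops the centrifugal term, which ceases to be small in this limit, and it does not cover $\eta\le1$.

In this paper we treat $\eta=1$ and $\eta<1$ without the WKB quantization rule. Sec. 2 sets up the radial equation. Sec. 3 reduces it to the generalized Mathieu equation and gives the spectrum. Sec. 4 contains the lifetimes and our remarks. The two propositions used in Sec. 3 are proved in the appendices.

## 2. The radial equation of the charged massive scalar field

Put $n=d-3\ge2$. The RN metric and gauge potential are

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_{d-2}^2,\qquad f=\Big(1-\frac{r_+^n}{r^n}\Big)\Big(1-\frac{r_-^n}{r^n}\Big),\qquad A=-\frac{4\pi Q}{n\epsilon r^n}dt,$$

where $\epsilon$ is the volume of the unit $(d-2)$-sphere and

$$r_+^n+r_-^n=\frac{16\pi M}{(d-2)\epsilon},\qquad r_+^nr_-^n=\frac{32\pi^2Q^2}{(d-2)(d-3)\epsilon^2}.$$

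We choose units with $r_+=1$ and write $x=r^{-n}$ and $k=r_-^n\in[0,1)$.

In the Klein–Gordon equation $[(\nabla-iqA)^2-\mu^2]\Psi=0$, take $\Psi$ to be $e^{-i\omega t}r^{-(d-2)/2}R(r)$ times a spherical harmonic of degree $l$. With $dy=dr/f$ this gives

$$R_{yy}+(N-fH)R=0,\qquad N=(\omega-\omega_cx)^2-\mu^2f,\tag{2}$$

where $\omega_c=4\pi qQ/(n\epsilon)=\tfrac12(1+k)\eta\mu$ and

$$H=\frac{l(l+n)}{r^2}+\frac{(n^2-1)f}{4r^2}+\frac{(n+1)f'}{2r}=\frac{\nu^2-\frac14}{r^2}+O(r^{-n-2}),\qquad \nu=l+\frac n2 .$$

Set $p^2=\omega^2-\mu^2$ and $a=(1+k)\mu^2(1-\eta)$. Expanding both sides verifies the identity

$$N=(\omega-\omega_c)^2x^2+\tilde a\,x(1-x)+p^2(1-x)^2,\qquad \tilde a=a-2\omega_c(\omega-\mu)+2p^2.\tag{3}$$

For bounded $\eta$ and $\omega$ near $\mu$, we have $\tilde a=a+O(|p|^2)$. Thus $a$ measures the net long-range attraction, and $\eta=1$ is the point of force balance.

The boundary conditions are

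$$R\sim e^{-i(\omega-\omega_c)y}\quad(r\to1),\qquad R\sim e^{ipr}\quad(r\to\infty).\tag{4}$$

The first selects the ingoing Frobenius solution. The second has no power-law prefactor when $d\ge5$ [6]. It is continued analytically from $\mathrm{Im}\,p>0$, by imposing it along a complex ray on which $e^{ipr}$ decays.

We work with $|p|<\mu$ and $\mathrm{Re}\,\omega>0$. A *QNM* is a solution of (2) and (4) with $-\pi/2<\arg p<0$, so that $\mathrm{Im}\,\omega<0$. A *quasi-resonance* is a solution with $\arg p=-\pi/2$, so that $\omega$ is real and below $\mu$.

## 3. The quasinormal spectrum near the mass threshold

Fix $d$, $l$ and $k$, and let $\mu\to\infty$ with $\eta$ bounded. We distinguish two regimes, each with a length $L\to\infty$, a function $U$ and an exponent $\beta$.

**Regime I (near balance).** Here $\mu^{n/(n-1)}(1-\eta)$ is bounded. Put

$$L=\big[\tfrac12(1-k)\mu\big]^{\frac1{n-1}},\qquad\alpha=aL^{2-n},\qquad U(s)=\frac{\alpha}{s^n}+\frac1{s^{2n}},\qquad\beta=2n-2.\tag{5}$$

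**Regime II (net attraction).** Here $n\ge3$ and $\mu^{n/(n-1)}(1-\eta)\to+\infty$. Put

$$L=a^{\frac1{n-2}},\qquad U(s)=\frac1{s^n},\qquad\beta=n-2.\tag{6}$$

The quantity $(\omega-\omega_c)^2L^{2-2n}$ tends to $1$ in regime I and to $0$ in regime II. Substituting $r=Ls$ and $p=z/L$ in (2) and (3) therefore leads to

$$u''+\Big[z^2-\frac{\nu^2-\frac14}{s^2}+U(s)\Big]u=0.\tag{7}$$

Let $D(z)$ be the Wronskian of the solutions

$$u_-\sim s^{(\beta+2)/4}\exp\Big[\frac{2i}{\beta}\big(s^{-\beta/2}-1\big)\Big]\quad(s\to0),\qquad u_+\sim s^{1/2}K_{\tilde\nu}(-izs)\quad(s\to\infty).$$

Here $K$ is the modified Bessel function and $\tilde\nu=\nu$. The one exception is regime I with $n=2$, where the term $\alpha/s^2$ joins the centrifugal term and $\tilde\nu=\sqrt{\nu^2-\alpha}$.

**Proposition 1.** *In regime I, let $\alpha$ range over a compact set, with $\alpha\le\nu^2-\frac14$ if $n=2$. In both regimes, the two solutions (4) can be normalized so that their Wronskian $D_\mu(z)$ is analytic and*

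$$z^{\tilde\nu}\,[D_\mu(z)-D(z)]\to0\qquad(\mu\to\infty),$$

*uniformly in $\alpha$, in $0<|z|\le Z$ for any fixed $Z$, and in bounded $\arg z$. Moreover, $z^{\tilde\nu}D(z)$ is continuous in $\alpha$ and tends uniformly to a nonzero limit as $z\to0$.*

The proof is in Appendix A.

In regime II, and in regime I with $\alpha=0$ or $n=2$, the substitution $s=e^\xi$, $u=s^{1/2}v$ turns (7) into

$$v_{\xi\xi}+\big(z^2e^{2\xi}+e^{-\beta\xi}-\tilde\nu^2\big)v=0.\tag{8}$$

This is Zamolodchikov's generalized Mathieu equation [9]. The case $\beta=2$ also describes scalar waves on the D3-brane [10], whose QNMs were computed in [11,12]. We need to know that (8) has a resonance in the physical quadrant, even at the lowest multipoles, where there is no large parameter.

**Proposition 2.**

*(i) Let $\tilde\nu=l+n/2$, with $l\ge0$ an integer. If $\beta=2n-2$ and $n\ge2$, or if $\beta=n-2$ and $n\ge3$, then $D$ has a zero with $-\pi/2<\arg z<0$.*

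*(ii) Let $\beta=2$. For $\frac23\le\tilde\nu\le1$, the zeros of $D$ with $-\pi/2\le\arg z\le0$ lie in a fixed compact set that avoids the real axis. For $\tilde\nu=\frac23$ there are none.*

The proof is in Appendix B. Denote by $z_1$ a zero given by (i) for $\beta=2n-2$, and by $z_2$ one for $\beta=n-2$. They depend only on $d$ and $l$, and $\mathrm{Im}\,z_j^2<0$.

**Theorem.** *Fix a non-extremal RN black hole with $d\ge5$ and any $l\ge0$, and let $\mu\to\infty$ with $\eta$ bounded.*

*(a) If $\mu^{(d-3)/(d-4)}(1-\eta)\to0$, in particular if $\eta=1$, there is a QNM with*

$$\omega=\mu+\frac{z_1^2+o(1)}{2\mu}\,\big[\tfrac12(1-k)\mu\big]^{-\frac2{d-4}}.\tag{9}$$

*(b) If $d\ge6$ and $\mu^{(d-3)/(d-4)}(1-\eta)\to+\infty$, in particular for any fixed $\eta<1$, there is a QNM with*

$$\omega=\mu+\frac{z_2^2+o(1)}{2\mu}\,\big[(1+k)\mu^2(1-\eta)\big]^{-\frac2{d-5}}.\tag{10}$$

*(c) These distances from the threshold are optimal in order. Under the assumptions of Proposition 1 there is $c>0$ such that, for large $\mu$, no QNM or quasi-resonance satisfies $|\omega-\mu|\le c/(\mu L^2)$.*

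*(d) If $d=5$ and $Q\neq0$, then for every sufficiently large $\mu$ there is a quasi-resonance at a value $\eta_*$ with*

$$l(l+2)<\frac{8M\mu^2}{3\pi}(1-\eta_*)<(l+1)^2-\frac49.\tag{11}$$

*There are QNMs for all $\eta$ slightly above $\eta_*$, whose lifetimes diverge as $\eta\downarrow\eta_*$.*

*Proof.* By Propositions 1 and 2(i) and Hurwitz's theorem, $D_\mu$ has a zero $z_j+o(1)$. Inserting $p=z/L$ in $\omega=\sqrt{\mu^2+p^2}$ gives (a) and (b).

Since $z^{\tilde\nu}D$ has a nonzero limit at $z=0$, Proposition 1 excludes zeros of $D_\mu$ from a punctured neighbourhood of $0$ that is independent of $\mu$. This gives (c).

For (d), note that $\alpha=a=8M\mu^2(1-\eta)/(3\pi)$ and $\tilde\nu^2=(l+1)^2-a$. As $a$ increases through the closure of the interval (11), $\tilde\nu$ falls from $1$ to $\frac23$.

By Proposition 2(ii), there is a sector $\mathcal A=\{Z^{-1}\le|z|\le Z,\ -\pi/2\le\arg z\le0\}$ that contains all zeros of $D$ in the closed quadrant, with none on its two arcs or its real edge. For large $\mu$, the function $D_\mu$ has no zeros on those three edges either. It has an interior zero at the lower end of the interval, by Proposition 2(i) with $n=2$, $l=0$. It has no zero in $\mathcal A$ at the upper end.

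Let $a_*$ be the first value of $a$ at which there is no interior zero. Having an interior zero and having no zero in $\mathcal A$ are both open conditions on $a$, so $a_*$ lies strictly inside the interval. As $a\uparrow a_*$, the interior zeros can accumulate only on the edge $\arg z=-\pi/2$, where $\omega$ is real. $\square$

## 4. Remarks

With $r_+$ restored, the modes (9) and (10) have the lifetimes

$$\tau=\frac{2+o(1)}{|\mathrm{Im}\,z_1^2|}\;\mu\,\Big[\frac\mu2\big(r_+^{d-3}-r_-^{d-3}\big)\Big]^{\frac2{d-4}}\ \propto\ \mu^{\frac{d-2}{d-4}}\qquad(\eta=1,\ d\ge5),\tag{12}$$

$$\tau=\frac{2+o(1)}{|\mathrm{Im}\,z_2^2|}\;\mu\,\Big[\mu^2(1-\eta)\big(r_+^{d-3}+r_-^{d-3}\big)\Big]^{\frac2{d-5}}\ \propto\ \mu^{\frac{d-1}{d-5}}\qquad(\eta<1,\ d\ge6).\tag{13}$$

The WKB damping rate of [8] vanishes like $(\eta-1)^{(d-2)/(d-3)}$. It reaches the order of (12) when $\eta-1\sim\mu^{-(d-3)/(d-4)}$, which is where regime I begins. The peak of the barrier has then moved out to $r\sim L$, where $N$ and $H$ are both of order $L^{-2}$. Part (c) shows that the WKB formula fails beyond this point: at fixed large $\mu$, no QNM tends to $\omega=\mu$ as $\eta\to1$. Part (d) shows that the lifetime nevertheless diverges in five dimensions, just past the balance point.

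For $d\ge6$, the lifetime (13) grows faster than (12) and requires no tuning. In $d=6$, for example, the powers are $\mu^5$ and $\mu^2$. Equation (13) includes neutral fields, oppositely charged fields and the Schwarzschild–Tangherlini black hole. In the last case it proves that modes with the behaviour seen numerically in [6] exist for all $d\ge6$ and all $l$, and it gives their damping law.

The theorem concerns modes near the threshold, at fixed $l$ and away from extremality. It does not give an upper bound on the lifetimes of all overtones, some of which are found numerically to become quasi-resonant at special masses [6]. We have not proved that (9) and (10) continue the fundamental massless mode. For $d\ge6$, Proposition 1 covers all of regime I, but we have located zeros of $D$ there only near $\alpha=0$.

## Appendix A. The large-mass limit of the radial equation

We prove Proposition 1, using the Volterra form of the Liouville–Green method [13]. Throughout, $|z|\le Z$, so that $\omega-\mu=O(\mu^{-1}L^{-2})$ and $\mu-\omega_c\asymp\mu$. Constants $C,c$ are independent of $\mu$. By passing to subsequences, we may assume in regime I that $\alpha$ converges.

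### The ingoing solution

Define

$$N_1=(\omega-\omega_c)^2x^2\quad\text{(I)},\qquad N_1=(\omega-\omega_c)^2x^2+a\,x(1-x)\quad\text{(II)}.$$

Since $\mathrm{Re}\,N_1\ge c\mu^2x^2$, the principal root satisfies $|\mathrm{Im}\,N_1^{1/2}|\le C|\omega-\mu|x$. Let $S=\int N_1^{1/2}dy$ vanish at $r=L$, and put $R=N_1^{-1/4}e^{-iS}g$. Then (2) is solved by

$$g(y)=1+\int_{-\infty}^y\frac{1-e^{2i[S(y)-S(y')]}}{2i}\,F(y')g(y')\,dy',\tag{A.1}$$

$$F=N_1^{-1/2}(N-N_1-fH)+N_1^{-1/4}\big(N_1^{-1/4}\big)_{yy}.$$

Choose $y=0$ at $r=2$. Because $\int_0^\infty x\,dy<\infty$, the kernel is bounded by $C\exp[C|\omega-\mu|\max(0,-y')]$.

For $1<r\le2$, we have $|N_1|\asymp\mu^2$, and $a=O(\mu/L)$ in regime I. Hence (3) gives

$$|F|\le C(\mu^{-1}+L^{-1})f,\qquad f\le Ce^{n(1-k)y}.$$

This decay dominates the growth of the kernel, so the region contributes $o(1)$. It also shows that $R\,e^{i(\omega-\omega_c)y}$ approaches a constant exponentially, at a rate independent of $\mu$. Since $\mathrm{Im}\,\omega\to0$, this identifies $R$ as the ingoing Frobenius solution.

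For $2\le r\le2L$, we have

$$|N_1|\ge cL^{-2}s^{-\beta-2},\qquad |r^j\partial_r^jN_1|\le C|N_1|\quad(j=1,2).$$

By (3), $|N-N_1-fH|$ is at most $CL^{-2}s^{-n}$ in regime I and $CL^{-2}s^{-2}$ in regime II. Therefore $|F|\,dy\le C\,ds$ in regime I, and $|F|\,dy\le Cs^{n/2-2}ds$ in regime II. Both bounds are integrable at $s=0$.

The Neumann series of (A.1) thus converges uniformly. At fixed $s$, $L^2N_1\to s^{-\beta-2}$ together with its derivatives, and $L^2(N-fH)$ tends to the bracket in (7). Dominated convergence in each term shows that $L^{-1/2}R$ and its $s$-derivative tend to $u_-$ and $u_-'$ at $s=1$, uniformly in $z$. All these functions are analytic in $z^2$.

### The outgoing solution

The function $u=f^{1/2}R$ satisfies

$$u_{rr}+\Big[\frac{N-fH}{f^2}+\frac{f'^2}{4f^2}-\frac{f''}{2f}\Big]u=0,$$

whose coefficient is analytic for complex $|r|>1$. In the variable $s$, this reads

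$$u''+\big[z^2-(\tilde\nu^2-\tfrac14)s^{-2}+U_\mu\big]u=0.$$

Let $U_*=U$, except that $U_*=s^{-4}$ when $n=2$. For complex $|s|\ge1$, (3) gives

$$|U_*|\le C|s|^{-3},\qquad|U_\mu-U_*|\le o(1)\big(|s|^{-3}+|z|^2|s|^{-2}\big).\tag{A.2}$$

Take the ray $s=te^{i\vartheta}$, $t\ge1$, with $\vartheta=\pi/2-\arg z$. On it $-izs=|z|t$. Writing $u=s^{1/2}K_{\tilde\nu}(|z|t)\,g$, we obtain

$$g(t)=1-e^{2i\vartheta}\int_t^\infty\mathcal K(t,t')\,U_\mu\,g\,dt',\qquad\mathcal K=t'K_{\tilde\nu}(|z|t')^2\int_t^{t'}\frac{dt''}{t''K_{\tilde\nu}(|z|t'')^2}.$$

For $\tilde\nu\ge\frac12$, the function $\sqrt t\,K_{\tilde\nu}(t)$ decreases. Using also the Wronskian of $I_{\tilde\nu}$ and $K_{\tilde\nu}$, we get

$$0\le\mathcal K\le t'\,(I_{\tilde\nu}K_{\tilde\nu})(|z|t')\le\frac{Ct'}{1+|z|t'},\qquad|\partial_t\mathcal K|\le1.$$

With (A.2), these bounds show that $g$ and $g'$ converge at $t=1$, uniformly down to $z=0$. Continuing along the arc $|s|=1$ gives the convergence of $z^{\tilde\nu}u$ and its derivative at $s=1$. The Wronskians therefore converge as claimed. The same estimates give continuity in $\alpha$.

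Finally, as $z\to0$, $z^{\tilde\nu}u_+$ tends to a nonzero multiple of the real solution $\sim s^{1/2-\tilde\nu}$ of (7) with $z=0$. The solution $u_-$ is not a multiple of a real solution, because $\mathrm{Im}(\bar u_-u_-')=-1$ at $z=0$. So the limit of $z^{\tilde\nu}D$ is nonzero. $\square$

## Appendix B. The zeros of the limiting Wronskian

We prove Proposition 2. Write $\nu$ for $\tilde\nu$, and put $\delta=\pi/\beta$ and $\psi_0=\pi/2-\delta$.

The functional relation (B.2) below is due to Zamolodchikov [9]. The shift relation in B.5 and the quantization condition $Y=-1$ were used for $\beta=2$ by Fioravanti and Gregori [12]. We rederive these relations to fix the normalization, and then use them to locate the zeros.

### B.1. The functional relation

Consider

$$v''=\big(b_+^2e^{2\xi}+b_-^2e^{-\beta\xi}+\nu^2\big)v.\tag{B.1}$$

For $b_\pm>0$, define solutions by

$$v_+\sim(2b_+e^\xi)^{-1/2}\exp(-b_+e^\xi)\qquad(\xi\to+\infty),$$

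$$v_-\sim(2b_-e^{-\beta\xi/2})^{-1/2}\exp\big(-\tfrac2\beta b_-e^{-\beta\xi/2}\big)\qquad(\xi\to-\infty),$$

and continue them analytically in $\log b_\pm$. The asymptotic forms remain valid for $|\arg b_\pm|\le\pi/2$. The solution $v_\pm$ depends on $b_\mp$ only through $b_\mp^2$.

Let $W(v,\tilde v)=v'\tilde v-v\tilde v'$. By translation of $\xi$, the Wronskian $G=W(v_-,v_+)$ depends only on $\zeta=b_+b_-^{2/\beta}$. It is positive for $\zeta>0$, so $G(\bar\zeta)=\overline{G(\zeta)}$. Equation (8) corresponds to $b_+=e^{-i\pi/2}z$ and $b_-=e^{-i\pi/2}$, so

$$D(z)=\text{const}\cdot G\big(ze^{-i(\pi/2+\delta)}\big).$$

For $z>0$, the choices $b_+=\pm iz$ and $b_-=\pm i$ give four solutions $v_+^\pm,v_-^\pm$ of the same equation. Their asymptotic forms give $W(v_+^+,v_+^-)=-i$ and $W(v_-^+,v_-^-)=i$. The Plücker identity for their Wronskians, continued in $z$, reads

$$G\big(ze^{i(\pi/2+\delta)}\big)\,G\big(ze^{-i(\pi/2+\delta)}\big)=1+Y(z),\qquad Y(z)=G(ze^{i\psi_0})\,G(ze^{-i\psi_0}).\tag{B.2}$$

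Let $\Sigma$ be the sector $|\arg\zeta|\le\pi/2+\delta$. We parametrize it by $b_+=b_-=h$ with $\mathrm{Re}\,h\ge0$, and put $V=e^{2\xi}+e^{-\beta\xi}$.

A zero of $G$ with $\mathrm{Re}\,h>0$ would give a decaying solution with $\int(|v'|^2+\nu^2|v|^2+h^2V|v|^2)\,d\xi=0$, which is impossible. On the edges of $\Sigma$, (B.2) gives $|G|\ge1$. So $G$ has no zeros in $\Sigma$. By (B.2), *the zeros of $D$ in the closed fourth quadrant are exactly the solutions of $Y=-1$ there.*

Uniformly in $\Sigma$,

$$\log G=-\nu\log\zeta+\text{const}+o(1)\quad(\zeta\to0),\qquad\log G=-c_\beta\,\zeta^{\beta/(\beta+2)}+o(1)\quad(\zeta\to\infty),\tag{B.3}$$

where $c_\beta=\int(e^\xi+e^{-\beta\xi/2}-\sqrt V)\,d\xi>0$. The first formula is the last statement of Proposition 1. The second follows from the Liouville–Green approximations to $v_\pm$. Their relative errors are $O(|h|^{-1}\int V^{-1/2}d\xi)$ for $\mathrm{Re}\,h\ge0$, by the Volterra argument used for (A.1).

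### B.2. Monotonicity of the modulus and the phase

Write $\zeta=te^{i\psi}$, and define $P=-\zeta G'/G$ and $\Phi=-\mathrm{Im}\log G$. Then

$$\partial_\psi\Phi=-t\,\partial_t\log|G|=\mathrm{Re}\,P,\qquad t\,\partial_t\Phi=\mathrm{Im}\,P.$$

The phase $\Phi$ is odd in $\psi$. As $t\to0$, we have $\Phi\to\nu\psi$, and $P\to\nu$ in the interior of $\Sigma$.

**Lemma.** *$\mathrm{Re}\,P>0$ in the interior of $\Sigma$. For $0<\psi\le\max(\pi/2,\delta)$, we have $\mathrm{Im}\,P>0$ and hence $\Phi>\nu\psi$.*

*Proof.* Fix $\sigma>1$ and consider the harmonic function $\Delta=\log|G(\zeta)/G(\sigma\zeta)|$. By (B.3), its lower limits at $0$ and $\infty$ are nonnegative. If it took a negative value, it would attain its minimum on an edge of $\Sigma$, at some modulus $t$. There

$$2\Delta=\log\frac{1+Y(t)}{1+Y(\sigma t)}<0,$$

so $0<Y(t)<Y(\sigma t)$. But then $2\Delta(te^{i\psi_0})=\log[Y(t)/Y(\sigma t)]$ is smaller still, a contradiction. Thus $\mathrm{Re}\,P\ge0$, and the minimum principle makes the inequality strict in the interior.

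On the ray $\psi=\pi/2$, take $b_+=i$ and $b_->0$. Then $v_-=i\bar G\,v_+^+-iG\,v_+^-$ is real. For two values of $b_-$, labelled $1$ and $2$, Green's identity gives

$$2|G_1G_2|\sin(\Phi_2-\Phi_1)=\big(b_{-,2}^2-b_{-,1}^2\big)\int e^{-\beta\xi}\,v_{-,1}v_{-,2}\,d\xi.$$

Letting the two values coalesce yields $\partial_t\Phi>0$. On the ray $\psi=\delta$, take $b_-=i$ and $b_+>0$. The same identity holds with $b_+$, $v_+$ and the weight $e^{2\xi}$.

Now apply the minimum principle to $\Phi(\sigma\zeta)-\Phi(\zeta)$ between $\psi=0$ and either ray, using (B.3) at both ends. This gives $\mathrm{Im}\,P\geq0$, with strict inequality for $\psi>0$. $\square$

For $0\le\phi\le\phi_0=\min(\pi/2,2\delta)$, both factors of $Y(te^{-i\phi})$ are evaluated in $\Sigma$, and at least one in its interior. By the Lemma and (B.3), $|Y|$ decreases strictly from $\infty$ to $0$ along each such ray. It equals $1$ at a single point $t(\phi)$, which depends continuously on $\phi$. The argument of $Y$ at that point is

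$$\chi(\phi)=\Phi(\psi_0+\phi)-\Phi(\psi_0-\phi)=\int_{\psi_0-\phi}^{\psi_0+\phi}\mathrm{Re}\,P\,d\psi,\tag{B.4}$$

with $\Phi$ and $P$ evaluated at modulus $t(\phi)$. Since $\chi(0)=0$, *the inequality $\chi(\phi_0)>\pi$ implies a zero of $D$ in the open quadrant.*

### B.3. Part (i) for $\beta\le6$

All the pairs in (i) satisfy $\nu\ge1$ and $\nu\ge(\beta+2)/4$. The Lemma and (B.4) give the following bounds.

- For $\beta=1$: $\ \chi(\phi_0)=\Phi(\pi)>\pi\nu\ge\pi$.
- For $2\le\beta\le4$: $\ \chi(\phi_0)=\Phi(\pi-\delta)+\Phi(\delta)>\nu(\tfrac\pi2+\delta)\ge\pi(\beta+2)^2/(8\beta)\ge\pi$.
- For $\beta=5,6$: $\ \chi(\phi_0)=\Phi(\tfrac\pi2+\delta)+\Phi(3\delta-\tfrac\pi2)>3\nu\delta\ge3\pi(\beta+2)/(4\beta)\ge\pi$.

In the last two cases we used that $\Phi$ increases with $\psi$, so that $\Phi(\psi)>\nu\pi/2$ for $\psi\ge\pi/2$ in $\Sigma$.

### B.4. Part (i) for $\beta\ge7$

We first bound $m(\psi)=\inf_t\mathrm{Re}\,P(te^{i\psi})$ from below. This function is even and nonnegative. It is also concave, because a nonnegative harmonic function on a strip dominates the linear interpolation of lower bounds on its edges. Put $m_0=m(\pi/2)\le\nu$.

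We use the following representation [14, Theorem 6.2]. Suppose a function of $X$ is analytic off $(-\infty,0]$, is nonnegative with a finite limit at $0$ on the positive axis, and has nonnegative imaginary part for $\mathrm{Im}\,X>0$. Then it equals

$$c_0+c_1X+\int_0^\infty\frac{X}{X+\varrho}\,d\varpi(\varrho),\qquad c_0,c_1\ge0,\quad d\varpi\ge0.\tag{B.5}$$

By the Lemma, this applies to both $P$ and $(P-m_0)^2$, as functions of $X=\zeta^2$. Hence, for $0\le\psi<\pi/2$,

$$E:=(P-m_0)^2=(\nu-m_0)^2+E_1,\qquad0\le\arg E_1\le2\psi.$$

For $\pi/4\le\psi<\pi/2$, put $\theta=2\psi-\pi/2$. Then $\mathrm{Re}(E_1e^{-i\theta})\ge0$, and

$$2\big(\mathrm{Re}\sqrt E\big)^2=|E|+\mathrm{Re}\,E\ge\mathrm{Re}\big[E(e^{-2i\theta}+1)\big]\ge2(\nu-m_0)^2\cos^2\theta.$$

It follows that $m(\psi)\ge m_0+(\nu-m_0)\sin2\psi$. The left slope of $m$ at $\pi/2$ is therefore at most $-2(\nu-m_0)$. Concavity then gives $0\le m(\pi/2+\delta)\le m_0-2\delta(\nu-m_0)$. With $\gamma=2\delta/(1+2\delta)$, we conclude that $m_0\ge\gamma\nu$ and

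$$m(\psi)\ge\nu\,[\gamma+(1-\gamma)\sin2\psi]\qquad(\pi/4\le\psi\le\pi/2).\tag{B.6}$$

Suppose now that $D$ has no zero in the open quadrant. Then $G\ne0$ for $|\arg\zeta|<\pi+\delta$. By (B.2), $-Y$ omits the values $0$ and $1$ in the half-plane $\mathrm{Re}\,z>0$.

The hyperbolic metric of $\mathbb C\setminus\{0,1\}$, with curvature $-1$, has density $4\pi^2/\Gamma(\frac14)^4$ at $-1$ [15]. At the positive point $z$ where $Y=1$, the Schwarz–Pick lemma and (B.6) give

$$4.38>\frac{\Gamma(\frac14)^4}{4\pi^2}\ge|zY'(z)|=2\,\mathrm{Re}\,P(ze^{i\psi_0})\ge2\nu\,\frac{2\delta+\sin2\delta}{1+2\delta}.\tag{B.7}$$

For $\beta\ge10$, the right side is at least

$$\frac{\beta+2}{\beta+2\pi}\cdot\frac{2\pi+\beta\sin(2\pi/\beta)}2.$$

Both factors increase with $\beta$, and the product exceeds $4.48$ at $\beta=10$. For $7\le\beta\le9$ and $\nu\ge\frac72$, the right side of (B.7) exceeds $5.5$. These contradictions settle every remaining pair except $(\beta,\nu)=(8,\frac52)$.

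For this pair, $\phi_0=\pi/4$ and $\gamma=\pi/(4+\pi)$. The integral (B.4) runs over $[\pi/8,5\pi/8]$, which we split into three parts.

- On $[\pi/8,3\pi/8]$, use (B.5) for $P$, with $c_0=\nu$. The integral of $\mathrm{Re}\,X$ vanishes. That of $\mathrm{Re}[X/(X+\varrho)]$ is $\frac12[\arg(\varrho+t^2e^{3\pi i/4})-\arg(\varrho+t^2e^{i\pi/4})]\ge0$. So this part is at least $\nu\pi/4$.
- On $[3\pi/8,\pi/2]$, use (B.6).
- On $[\pi/2,5\pi/8]$, concavity gives at least $\nu\gamma\pi/16$.

Adding the three parts,

$$\chi(\pi/4)\ge\frac52\Big[\frac\pi4+\frac{3\pi\gamma}{16}+(1-\gamma)\frac{2-\sqrt2}4\Big]>2.81.$$

Our supposition forces $\chi(\pi/4)<\pi$. At the point $z_*=t(\pi/4)e^{-i\pi/4}$ we therefore have $|1+Y|=2\cos(\chi/2)<0.34$.

To contradict this, write $1+Y=\lambda(w)$, where $\lambda$ is the modular function and $w(z)$ is a holomorphic lift to the upper half-plane. We use two standard properties of $\lambda$ [16].

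- As $\mathrm{Im}\,w$ rises from $\frac12$ to $\infty$ on the lines $\mathrm{Re}\,w=\pm\frac12$, $\lambda$ moves monotonically from $2$ to $0$ along the two halves of the circle $|\lambda-1|=1$.
- Real values $\lambda>1$ occur only on the $\Gamma(2)$-images of the semicircle $|w-\frac12|=\frac12$, all of which lie in $\mathrm{Im}\,w\le\frac12$.

Choose the lift so that $w(z_*)$ lies on one of the two vertical half-lines. The point $z_*$ is at hyperbolic distance $\log(1+\sqrt2)$ from the positive axis, where $1+Y>1$. The Schwarz–Pick lemma gives $\mathrm{Im}\,w(z_*)\le(1+\sqrt2)/2$. With $\mathsf q=ie^{-\pi(1+\sqrt2)/2}$, so that $|\mathsf q|=0.02254\ldots$, the product formula for $\lambda$ yields

$$|1+Y(z_*)|\ge\bigg|16\,\mathsf q\prod_{j\ge1}\Big(\frac{1+\mathsf q^{2j}}{1+\mathsf q^{2j-1}}\Big)^8\bigg|>0.35.$$

This contradiction completes the proof of (i).

### B.5. Part (ii)

For $\beta=2$, we have $Y=G^2$ and $\phi_0=\pi/2$. The zeros of $D$ in the closed quadrant lie on the curve $t(\phi)e^{-i\phi}$, which depends continuously on $\nu$. None is real, since $Y>0$ on the positive axis. This proves the first statement.

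Take $b_+=b_-=\zeta^{1/2}$. Equation (B.1) has period $i\pi$ in $\xi$. If $T$ is the trace of its monodromy, every solution satisfies $v(\xi+i\pi)+v(\xi-i\pi)=Tv(\xi)$. For $v_+$, these shifts amount to $b_+\to e^{\pm i\pi}b_+$. Taking the Wronskian with $v_-$ gives

$$G(\zeta e^{i\pi})+G(\zeta e^{-i\pi})=T\,G(\zeta).$$

At $\zeta=te^{-i\pi/2}$, we have $G(\zeta e^{i\pi})=\overline{G(\zeta)}$. Eliminating $G(\zeta e^{-i\pi})$ with (B.2), we find

$$T=2\cos(\arg Y)+|Y|^{-1}.$$

Suppose that $Y\le-1$ somewhere on this ray. Then $T=2\cos\pi\kappa$ with $\frac23\le\kappa<1$. Setting $\xi=i\theta$, we obtain a solution of

$$-v_{\theta\theta}=(\nu^2-2it\cos2\theta)\,v,\qquad v(\theta+\pi)=e^{i\pi\kappa}v(\theta).$$

Multiply by $\bar v$, integrate over a period and take the real part. Since $v$ is a sum of the modes $e^{i(\kappa+2j)\theta}$,

$$\nu^2\int|v|^2=\int|v_\theta|^2\ge\kappa^2\int|v|^2.$$

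Equality would require $v\propto e^{i\kappa\theta}$, which is not a solution. Hence $\nu>\frac23$.

For $\nu=\frac23$, the argument of $Y$ on the ray starts from $\pi\nu<\pi$ at $t=0$, and it cannot reach $\pi$ while $|Y|\ge1$. Thus $\chi(\pi/2)<\pi$. The function $\chi$ is monotone, because $zY'/Y=-2P$ does not vanish on the curve $|Y|=1$. So $0\le\chi<\pi$ along the whole curve, and $Y\ne-1$ in the closed quadrant. $\square$
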